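# Many blow-up points without symmetry for the slightly subcritical Hardy problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartsch and Guo asked whether the slightly subcritical problem with a small Hardy term has solutions, in a general domain, that blow up at the origin and at more than one other point. We prove that in every smooth bounded domain, and for every $k$, there are solutions blowing up at the origin and at exactly $k$ other points. These solutions have a bubble tower at the origin. We also construct solutions with only simple blow-up points, in every star-shaped domain and in almost every parallel domain of an arbitrary domain.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge4$, be a bounded $C^\infty$ domain with $0\in\Omega$. Put $s=N-2$ and $p=\frac{N+2}{N-2}$. We study
$$-\Delta u-\mu\frac{u}{|x|^2}=|u|^{p-1-\varepsilon}u\ \text{ in }\Omega,\qquad u\in H^1_0(\Omega),\qquad \mu=\mu_0\varepsilon^\alpha,\tag{1}$$
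with $\mu_0>0$ fixed and $\varepsilon\to0^+$. Write
$$U_{\delta,y}(x)=C_0\Big(\frac{\delta}{\delta^2+|x-y|^2}\Big)^{s/2},\qquad C_0=(Ns)^{s/4},\qquad \alpha_*=\max\Big\{\frac12,\frac{N-4}{N-2}\Big\}.$$

### Previous results

The following results of Bartsch and Guo concern $N\ge7$ and $\alpha>\frac{N-4}{N-2}$.

* In a general domain they found solutions blowing up at the origin and at **one** other point [5]. In [7] they constructed towers blowing up only at the origin.
* In domains invariant under $SO(2)\times\{\pm E_{N-2}\}$, they found a positive bubble at $0$ with $k=2$ or $3$ negative bubbles, provided a reduced function has a stable critical point [6]. They verified this hypothesis in the ball, for $k=2$ and for $k=3$ with $N$ large. They also treated a five-bubble configuration in the ball.

For $\mu=0$, two-point solutions exist in every domain [8]. Three-point solutions exist in the ball [4], and four-point solutions exist in symmetric convex domains [3].

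Rago, Vaira and Wu [17] recently completed the analysis of the polygonal reduced function in the ball. They work with $\mu=0$, but the function is that of [6] up to normalization. For $k=3$ it has critical points exactly when $N\ge13$, and for $k\ge4$ it has none.

The existence of solutions with more than one blow-up point outside the origin in a general domain is posed as an open problem in [6]. An analogous question for the Brezis–Nirenberg equation is posed in [15].

### New results

Call points $\xi_1,\dots,\xi_k$, depending on $\varepsilon$, *separated* if their distances from each other, from $0$ and from $\partial\Omega$ stay bounded below as $\varepsilon\to0$.

**Theorem A.** *For every $\Omega$ and every $k\ge1$ there is $m_0=m_0(\Omega,k)$ with the following property. Let $m\ge m_0$ and $\alpha_*<\alpha<1+\frac{2m-1}{N-2}$. Then for all small $\varepsilon$, problem (1) has a solution*
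$$u_\varepsilon=\sum_{j=1}^m(-1)^{j-1}U_{\delta_j,y_j}-\sum_{i=1}^kU_{\delta_{m+i},\xi_i}+o(1)\quad\text{in }H^1(\Omega).$$
*Here the $\xi_i$ are separated and $\delta_{m+i}\asymp\varepsilon^{1/s}$. For $j\le m$ we have $\delta_j\asymp\varepsilon^{(2j-1)/s}$ and $|y_j|\le C\delta_j$.*

Since $m$ can be taken large, every $\alpha>\alpha_*$ is covered. This answers the question of [6] for every domain and every $k$, with no symmetry or nondegeneracy assumption.

For the second theorem, let $\Omega_t$, with $|t|$ small, be the domain obtained by moving $\partial\Omega$ a distance $t$ along the outer normal. Section 5 defines a condition (N) on the domain and proves two facts:

* (N) holds if $\Omega$ is star-shaped about $0$, in particular if $\Omega$ is convex.
* For every $\Omega$, (N) holds in $\Omega_t$ for almost every $t$.

**Theorem B.** *For each $k\ge3$ there is $N_k$, with $N_3=N_4=N_5=N_6=4$, such that the following holds. Let $N\ge N_k$, let $\Omega$ satisfy (N), and let $\alpha_*<\alpha<\frac{N-1}{N-2}$. Then for all small $\varepsilon$, problem (1) has a solution*
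$$u_\varepsilon=U_{\delta_0,0}+U_{\delta_1,\xi_1}-\sum_{i=2}^kU_{\delta_i,\xi_i}+o(1)\quad\text{in }H^1(\Omega),$$
*with separated $\xi_i$ and all $\delta_i\asymp\varepsilon^{1/s}$. The same holds for $\mu=0$, with the centre $0$ replaced by a point $\xi_0$ that stays in a compact subset of $\Omega$.*

The case $\mu=0$, $k=3$ gives the four-bubble solutions of [3] without symmetry, for $N\ge4$. We do not decide whether solutions with only simple blow-up points exist in domains where (N) fails.

### Ideas and sources

A tower of height $m$ acts on the other bubbles as a single charge of size $\sqrt m$. This charge traps any number of opposite bubbles near the boundary, which gives Theorem A. Theorem B rests on a compactness theorem for the reduced energy and on a linking defined by inversion.

The reduction follows the scheme of [1, 8], and the tower ansatz comes from [14, 16]. Tower heights appear as weights in a reduced energy in [12]. Separating attracting peaks by maximization is an idea used in [13].

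We prove the reduction in full because translations of the central bubbles form an approximate kernel as $\mu\to0$. Without symmetry, these directions must be controlled.

## 2. The finite-dimensional reduction

### Notation

Let $G(x,y)=|x-y|^{-s}-H(x,y)$ be the Dirichlet Green function, $\omega=s|S^{N-1}|$ and $d(x)=\operatorname{dist}(x,\partial\Omega)$. We use the following standard facts; for (G2) see [19].

* **(G1)** $0<H(x,y)\le\max\{d(x),d(y)\}^{-s}$, and $H(x,x)\asymp d(x)^{-s}$.
* **(G2)** $G(x,y)\asymp|x-y|^{-s}\min\{1,d(x)d(y)|x-y|^{-2}\}$.
* **(G3)** Under blow-up at boundary points, $H$ converges locally smoothly to the regular part for a half-space, uniformly in the boundary point.

We also use the *gradient estimate*: a positive harmonic function $v$ on a ball of radius $r$ satisfies $|\nabla v|\le Cv/r$ at the centre.

Fix signs $\sigma_0=1$ and $\sigma_1,\dots,\sigma_k\in\{\pm1\}$, and put $\xi_0=0$. Let $\mathcal M$ be the set of $(\Lambda,\xi)$ with $\Lambda\in(0,\infty)^{k+1}$ and $\xi_1,\dots,\xi_k$ distinct points of $\Omega\setminus\{0\}$. Define
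$$Q=\frac12\sum_{i=0}^kH(\xi_i,\xi_i)\Lambda_i^2-\sum_{0\le i<j\le k}\sigma_i\sigma_jG(\xi_i,\xi_j)\Lambda_i\Lambda_j,$$
$$\Psi_m=Q-m\log\Lambda_0-\sum_{i=1}^k\log\Lambda_i .$$

If a function $w$ has a pole $a_j|x-x_j|^{-s}$, we write $w_j=w-a_j|x-x_j|^{-s}$ for its regular part there. For $w=\sum_i\sigma_i\Lambda_iG(\cdot,\xi_i)$ we have
$$\partial_{\Lambda_i}Q=-\sigma_iw_i(\xi_i),\qquad \nabla_{\xi_i}Q=-\sigma_i\Lambda_i\nabla w_i(\xi_i).\tag{2}$$

Put $U=U_{1,0}$ and
$$c_N=\frac1{p+1}\int_{\mathbb R^N} U^{p+1},\quad \hat\varepsilon=\frac{c_N\varepsilon}{C_0^2\omega},\quad \nu=\frac{\mu}{c_N\varepsilon},\quad h(\zeta)=\frac12\int_{\mathbb R^N}\frac{U_{1,\zeta}^2}{|x|^2}.$$
The function $h$ is smooth, bounded and radial, and $\Delta h(0)=\int|x|^{-4}x\cdot\nabla(U^2)<0$. Hence $D^2h(0)=-2c_h\,\mathrm{Id}$ with $c_h>0$. Fix $r_0$ such that $\zeta\cdot\nabla h(\zeta)<0$ for $0<|\zeta|\le r_0$.

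Our parameters are
$$(\Lambda,\xi,\tau,\eta)\in\mathcal M\times(0,\infty)^{m-1}\times(\mathbb R^N)^m.$$
Set $\zeta_j=\eta_j$ if $\alpha\ge1$, and $\zeta_j=\nu^{-1/2}\eta_j$ if $\alpha<1$. For $1\le j<m$ and $1\le i\le k$ define
$$\delta_1^{s/2}=\sqrt{\hat\varepsilon}\,\Lambda_0,\qquad \Big(\frac{\delta_{j+1}}{\delta_j}\Big)^{s/2}=\hat\varepsilon\,\tau_j(1+|\zeta_j|^2)^{s/2},\qquad \delta_{m+i}^{s/2}=\sqrt{\hat\varepsilon}\,\Lambda_i,$$
$$y_m=\delta_m\zeta_m,\qquad y_j=y_m+\delta_j\zeta_j,\qquad y_{m+i}=\xi_i.$$
This is a change of coordinates on the space of all scales and centres.

Let $U_a=U_{\delta_a,y_a}$. Its sign is $\varsigma_a=(-1)^{a-1}$ for $a\le m$, and $\varsigma_{m+i}=\sigma_i$. With $P$ the projection onto $H^1_0(\Omega)$, put
$$W=\sum_{a=1}^{m+k}\varsigma_aPU_a .$$
*Cluster $0$* is the tower $a\le m$. For $i\ge1$, *cluster $i$* is the single bubble $a=m+i$.

**Proposition 1.** *Let $m\ge1$ and $\alpha_*<\alpha<1+(2m-1)/s$. On any relatively compact open set of parameters there are, for small $\varepsilon$, $C^1$ functions $F_\varepsilon$ with the following properties.*

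*(i) Each critical point of $F_\varepsilon$ gives a solution $W+\phi$ of (1) with $\|\phi\|_{H_0^1}=o(\sqrt\varepsilon)$.*

*(ii) In $C^1$,*
$$F_\varepsilon\to\Psi_m(\Lambda,\xi)+\sum_{j<m}\big(\tau_j-(m-j)\log\tau_j\big)+\sum_{j\le m}g_j(\eta_j).$$
*If $\alpha<1$, then $g_j(\eta)=c_h|\eta|^2$. If $\alpha\ge1$ and $\nu_0=\lim\nu$, then*
$$g_j(\eta)=\nu_0\big(h(0)-h(\eta)\big)-\tfrac s2(m-j)\log(1+|\eta|^2).$$

*(iii) On each compact subset of $\{0<|\eta_m|\le r_0\}$, we have $\eta_m\cdot\nabla_{\eta_m}F_\varepsilon>0$ for small $\varepsilon$.*

**Proof.** Let $f_\varepsilon(t)=|t|^{p-1-\varepsilon}t$, $\|u\|=\|\nabla u\|_2$, and
$$J(u)=\frac12\|u\|^2-\frac\mu2\int_\Omega\frac{u^2}{|x|^2}-\frac1{p+1-\varepsilon}\int_\Omega|u|^{p+1-\varepsilon}.$$
All estimates below are locally uniform in the parameters.

Let $D$ denote one of the normalized derivatives $\delta_a\partial_{\delta_a}$, $\delta_a\partial_{y_{a,l}}$. Put $Z=DU_a$ and $\widehat Z=-\Delta Z=pU_a^{p-1}Z$. Then $|Z|\le CU_a$, and the maximum principle gives $|PZ-Z|\le C\sqrt\varepsilon$.

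*Step 1: basic estimates.* Write $W=\sum\varsigma_aU_a+v_*$, so that $|v_*|\le C\sqrt\varepsilon$, and put $r_a=W-\varsigma_aU_a$. At each point let $M_1\ge M_2$ be the two largest of $U_1,\dots,U_{m+k},|v_*|$. With $\Theta=\sum_a(\delta_a+|x-y_a|)^{-s}$ we have
$$M_1M_2+\sqrt\varepsilon M_1\le C\varepsilon\Theta,\qquad \|\Theta\|_{L^{(p+1)/2}(\Omega)}+\int_\Omega\frac{\Theta}{|x|^2}\le C|\log\varepsilon|.\tag{3}$$
Indeed, $U_a\le C\delta_a^{s/2}\Theta$. Of two bubbles in different clusters, one is $O(\sqrt\varepsilon)$ at any given point. For $a<b\le m$ we have $U_aU_b\le C(\delta_b/\delta_a)^{s/2}\Theta$. The integral bounds are direct.

Fix $\frac12<\vartheta<\min\{1,\frac p2,\alpha\}$, and put $e_\varepsilon=(\varepsilon|\log\varepsilon|)^\vartheta=o(\sqrt\varepsilon)$. For $t\in\{p,p-\varepsilon\}$, Hölder's inequality and (3) give
$$\|M_1^{t-1}M_2\|_{\frac{p+1}p}\le\big\|(M_1M_2)^\vartheta(1+M_1)^{p-2\vartheta}\big\|_{\frac{p+1}p}\le Ce_\varepsilon .\tag{4}$$

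Let $R=\sum\varsigma_aU_a^p-f_\varepsilon(W)$. Since $|W|\le\varepsilon^{-C}$,
$$|R|\le C\big(M_1^{p-1}M_2+\varepsilon^{p/2}+\varepsilon|\log\varepsilon|(1+M_1^p)\big).$$
Thus $\|R\|_{(p+1)/p}\le Ce_\varepsilon$. Hardy's inequality then gives $\|J'(W)\|\le C(e_\varepsilon+\mu)\le Ce_\varepsilon$.

Similarly, for small fixed $\beta>0$, the function $|f_\varepsilon'(W)-p\sum U_a^{p-1}|$ is at most $C(M_1M_2)^\beta M_1^{p-1-2\beta}$ plus terms that tend to zero in $L^{N/2}$. Hence
$$\Big\|f_\varepsilon'(W)-p\sum_a U_a^{p-1}\Big\|_{N/2}\to0.\tag{5}$$

*Step 2: the remainder.* Let $K$ be the span of all the $PZ$. By (4), their Gram matrix tends to an invertible diagonal matrix. By (4) and (5), $\|J''(W)PZ\|\to0$.

We claim that $J''(W)$, projected to $K^\perp$, is uniformly invertible there. It is self-adjoint, so otherwise there are $\phi\in K^\perp$ with $\|\phi\|=1$ and $J''(W)\phi\to0$ along a sequence $\varepsilon\to0$. By (4) and (5), each weak limit of $\delta_a^{s/2}\phi(y_a+\delta_a\,\cdot)$ solves $-\Delta\psi=pU^{p-1}\psi$. It is also orthogonal to the translation and dilation modes, which span the solutions in $D^{1,2}(\mathbb R^N)$ [9]. So each weak limit is zero, and $\int U_a^{p-1}\phi^2\to0$ for every $a$. Then $J''(W)[\phi,\phi]\to1$, a contradiction.

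The map $J''$ is uniformly continuous on bounded sets, uniformly in small $\varepsilon$. The contraction principle and the implicit function theorem therefore give $\phi\in K^\perp$, of class $C^1$ in the parameters, such that $u=W+\phi$ satisfies
$$-\Delta u-\mu|x|^{-2}u-f_\varepsilon(u)=\sum_Zc_Z\widehat Z,\qquad \|\phi\|+\sum_Z|c_Z|\le Ce_\varepsilon.\tag{6}$$

Put $I=J(u)$. Differentiating the orthogonality relations gives
$$DI=\sum_{Z'}c_{Z'}\big(\varsigma_a\langle PZ',PZ\rangle+O(\|\phi\|)\big).\tag{7}$$
So all $c_Z$ vanish at a critical point of $I$. We define $F_\varepsilon$ to be $I/(c_N\varepsilon)$ minus a constant. This proves (i).

*Step 3: normalized derivatives.* By (7), $DI=\varsigma_aJ'(u)[PZ]+o(\varepsilon)$. For $A>0$ and $t\in\mathbb R$,
$$A\,|f_\varepsilon'(A+t)-f_\varepsilon'(A)|\le C\max(A,|t|)^{p-1-\varepsilon}\min(A,|t|).$$
It follows that
$$|f_\varepsilon(u)-f_\varepsilon(W)-f_\varepsilon'(U_a)\phi|\,U_a\le CM_1^{p-1-\varepsilon}M_2|\phi|+C(1+U_a+|\phi|)^{p-1}\phi^2 .$$
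The right side has integral $O(e_\varepsilon^2)$.

Orthogonality gives $\langle\phi,PZ\rangle=0$ and $\int f'_\varepsilon(U_a)Z\phi=O(\varepsilon|\log\varepsilon|e_\varepsilon)$. The Hardy term containing $\phi$ is $O(\mu e_\varepsilon)$. Replacing $PZ$ by $Z$ against $R$ or against $f_\varepsilon(u)-f_\varepsilon(W)$ costs $O(\sqrt\varepsilon e_\varepsilon)$. Therefore
$$DI=\varsigma_a\int_\Omega RZ-\mu\varsigma_a\int_\Omega\frac{W\,PZ}{|x|^2}+o(\varepsilon).$$
We evaluate three contributions.

*The Hardy term.* By (3) it equals $-\mu\int_\Omega U_aZ|x|^{-2}+o(\varepsilon)$. For $a\le m$ this is $-\mu D[h(y_a/\delta_a)]+o(\varepsilon)$. For $a>m$ the integral term is $O(\mu\delta_a^2|\log\delta_a|)=o(\varepsilon)$, because $\alpha+2/s>1$.

*The change of exponent.* We have
$$f_0(W)-f_\varepsilon(W)=\varepsilon f_0(W)\log|W|+O\big(\varepsilon^2|\log\varepsilon|^2(1+|W|^p)\big).$$
After integration against $Z$, replacing $W$ by $\varsigma_aU_a$ in the main term costs at most $C\varepsilon|\log\varepsilon|\int(1+M_1)^{p-1}M_1M_2=o(\varepsilon)$. The contribution is thus
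$$\varepsilon\int_{\mathbb R^N}U_a^pZ\log U_a+o(\varepsilon)=-c_N\varepsilon\,D\log\delta_a^{s/2}+o(\varepsilon).$$

*The interaction.* Expanding around the largest summand of $W$ gives
$$\Big|f_0(W)-\sum_b\varsigma_bU_b^p-f_0(v_*)-pU_a^{p-1}r_a\Big|U_a\le C(M_1^{p-1}M_2^2+M_1M_2^p)\le C(M_1M_2)^{\frac{p+1}2}.$$
The last expression has integral $o(\varepsilon)$, and so does $|v_*|^pU_a$. The contribution is therefore $-\varsigma_a\int_\Omega\widehat Zr_a+o(\varepsilon)$.

If $a$ belongs to cluster $i$, then on a fixed small ball about $\xi_i$,
$$r_a=\sum_{b\ne a\text{ in cluster }i}\varsigma_bU_b+C_0\sqrt{\hat\varepsilon}\,(w_i+o(1)).$$
The integrals outside this ball are $O(\varepsilon^{(p+1)/2})$. Moreover $\int_{\mathbb R^N}\widehat Z=C_0\omega D\delta_a^{s/2}$.

Adding the three contributions and using (2), we obtain $DI=D\mathcal E+o(\varepsilon)$, where
$$\mathcal E=c_N\varepsilon\Big(Q-\sum_a\log\delta_a^{s/2}\Big)-\sum_{a<b\le m}\varsigma_a\varsigma_b\int_{\mathbb R^N}U_b^pU_a-\mu\sum_{j\le m}h(y_j/\delta_j).$$
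Here we used the symmetry $\int U_b^pU_a=\int U_a^pU_b$. By scaling,
$$\int U_b^pU_a=\Big(\frac{\delta_b}{\delta_a}\Big)^{s/2}\mathcal K\Big(\frac{\delta_b}{\delta_a},\frac{y_b-y_a}{\delta_a}\Big),\qquad \mathcal K(t,z)=\int U^p(x)U(z+tx)\,dx.$$
The function $\mathcal K$ is $C^1$, and $\mathcal K(0,z)=C_0^2\omega(1+|z|^2)^{-s/2}$.

Consequently, in the $C^1$ sense, the pair $(j,j+1)$ contributes $c_N\varepsilon\tau_j+o(\varepsilon)$ and all other pairs contribute $O(\varepsilon^2)$. Also $y_j/\delta_j=\zeta_j+O(\varepsilon^{2/s})$ in $C^1$, and $\mu\varepsilon^{2/s}=o(\varepsilon)$. The coordinate derivatives in $\Lambda,\tau,\eta$ are bounded combinations of normalized derivatives. Hence these derivatives of $F_\varepsilon$ converge as stated in (ii).

*Step 4: regularity at the origin.* Put $v(x)=\delta_m^{s/2}u(\delta_mx)$. Then $v-\varsigma_mU_{1,\zeta_m}\to0$ in $L^{p+1}_{\rm loc}$. By (6),
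$$|\Delta v|\le(\mu|x|^{-2}+|v|^{p-1}+1)|v|+C .$$
On any fixed ball, $|v|^{p-1}$ is a bounded function plus a function that tends to zero in $L^{N/2}$.

Apply the Brezis–Kato iteration, testing with $\chi^2v\min(|v|,M)^{2\beta}$ for a cutoff $\chi$. Hardy's and Sobolev's inequalities absorb the two small potentials. Thus for each fixed $q<\infty$ and each fixed ball, $v$ is bounded in $L^q$ of that ball as $\varepsilon\to0$.

Since $N>3$, this has two consequences. First, $u\in W^{2,2N/(N+1)}_{\rm loc}$ and $u^2|x|^{-3}\in L^1$, which justifies the integrations by parts in Step 5. Second, for a fixed cutoff $\chi$ equal to $1$ near $0$,
$$\delta_m\int\chi u^2\frac{x}{|x|^4}=\int U_{1,\zeta_m}^2\frac{x}{|x|^4}+o(1)=-\nabla h(\zeta_m)+o(1).\tag{8}$$
To prove (8), rescale. On $\{|x|<T\}$ use the $L^q$ bounds and interpolation. By Hardy's inequality, the region $\{|x|>T\}$ contributes $O(1/T)$.

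*Step 5: translations.* Let $\mathcal T$ be the derivative that translates all centres of cluster $i$ in a direction $e$. Let $X=\chi e$, where $\chi$ equals $1$ near $\xi_i$ and is supported in a small fixed ball about $\xi_i$. Put $\mathcal P=\sum c_Z\int\widehat Z\,X\cdot\nabla u$. Differentiating the orthogonality relations gives
$$\mathcal TI+\mathcal P=\sum_Zc_Z\Big[\int\widehat Z(\mathcal TW+X\cdot\nabla W)-\int\big(\mathcal T\widehat Z+\operatorname{div}(X\widehat Z)\big)\phi\Big].$$
Both expressions in round brackets are $O(\sqrt\varepsilon)$ in $L^\infty$, because the terms from the translated bubbles cancel where $\chi=1$. Also $\|\widehat Z\|_1=O(\sqrt\varepsilon)$. Hence $\mathcal TI=-\mathcal P+o(\varepsilon)$.

On the other hand, multiplying (6) by $X\cdot\nabla u$ gives
$$\mathcal P=\int\Big[\nabla X(\nabla u,\nabla u)-\Big(\frac{|\nabla u|^2}2-\frac{|u|^{p+1-\varepsilon}}{p+1-\varepsilon}\Big)\operatorname{div}X\Big]+\frac\mu2\int u^2\operatorname{div}\frac{X}{|x|^2}.$$
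Near the support of $\nabla\chi$ we have $u/\sqrt{\hat\varepsilon}\to C_0w$ in $H^1$. The tensor $\nabla w\otimes\nabla w-\frac12|\nabla w|^2\,\mathrm{Id}$ is divergence free away from the poles. Its flux in direction $e$ through small spheres about $\xi_i$ is $-\omega\sigma_i\Lambda_i\partial_ew_i(\xi_i)$. So the first integral equals
$$c_N\varepsilon\,\sigma_i\Lambda_i\,\partial_ew_i(\xi_i)+o(\varepsilon).$$

For $i\ge1$ the Hardy term in $\mathcal P$ is $O(\mu\varepsilon^{2/s}|\log\varepsilon|)=o(\varepsilon)$. By (2), $\nabla_{\xi_i}F_\varepsilon\to\nabla_{\xi_i}Q$. All derivatives now converge. The parameter space is connected, so (ii) follows for a suitable additive constant.

For $i=0$ we have $e\cdot\nabla_{\zeta_m}=\delta_m\mathcal T$. By (8),
$$\nabla_{\zeta_m}I=-\mu\big(\nabla h(\zeta_m)+o(1)\big)+O(\varepsilon\delta_m).$$
The upper bound on $\alpha$ says exactly that $\varepsilon\delta_m=o(\mu)$. This proves (iii) for $\alpha\ge1$. For $\alpha<1$, (iii) follows from (ii). ∎

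## 3. A linking lemma

**Lemma 2.** *Let $\mathcal N$ be a manifold with a complete continuous Riemannian metric. Let $B=\prod B_l$ be a finite product of closed Euclidean balls, let $f\in C^1(\mathcal N\times B)$, and let $c\in\mathbb R$. Assume:*

*(a) The outward radial derivative of $f$ in $b_l$ is positive whenever $b_l\in\partial B_l$.*

*(b) On $\{f\ge c\}$, $\|df\|$ is bounded away from zero outside a compact set.*

*(c) There are a manifold $Y$, a relatively compact open set $A\subset Y$, a point $a^*\in A$, and continuous maps $\gamma:\bar A\to\mathcal N$ and $\Pi:\mathcal N\to Y$ such that $\Pi\gamma=\mathrm{id}$ and*
$$f<c\ \text{ on }\gamma(\partial A)\times B,\qquad f\ge c\ \text{ on }\Pi^{-1}(a^*)\times B.$$

*Then $f$ has a critical point in $\mathcal N\times\operatorname{int}B$.*

**Proof.** Otherwise, (a) and (b) give $\|df\|\ge c_0>0$ on $\{f\ge c\}$. Approximate the normalized gradient locally and use a partition of unity. This gives a bounded smooth vector field $V$ with $df(V)\ge0$ everywhere and $df(V)\ge c_0/2$ on $\{f\ge c\}$. By (a), we can make its outward components nonnegative on all faces of $B$.

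The flow of $-V$ exists for all positive times. For a fixed $b\in B$, it carries $\gamma(\bar A)\times\{b\}$ into $\{f<c\}$ in finite time. Project to $\mathcal N$ and compose with $\Pi$. We obtain a homotopy from the inclusion $\bar A\to Y$ to a map that omits $a^*$. The image of $\partial A$ never meets $a^*$. This contradicts the homotopy invariance of the mod 2 degree. ∎

## 4. Proof of Theorem A

Take $\sigma_1=\dots=\sigma_k=-1$. We first study $\Psi_m$ as $m\to\infty$.

Let $n(z)$ be the inner normal at $z\in\partial\Omega$. By Hopf's lemma, $\kappa(z)=\partial_nG(z,0)$ is positive. Put $T=\sqrt{m/H(0,0)}$ and $\rho=T^{-2/N}$. Write
$$\Lambda_0=T+b_0,\qquad \Lambda_i=\rho^{s/2}a_i,\qquad \xi_i=z_i+\rho t_in(z_i),\qquad z_i\in\partial\Omega .$$
Replace $(a_i,t_i)$ by the coordinates $(b_i',b_i'')$ defined by
$$a_i^2(2t_i)^{-s}=\tfrac2Ne^{b_i'},\qquad \kappa(z_i)a_it_i=\tfrac sNe^{b_i''}.$$
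Then $N\log a_i=b_i'+sb_i''-s\log\kappa(z_i)+\text{const}$.

Let $b=(b_0,b',b'')$ with $|b|\le1$. We use (G3), the identity $T\rho^{s/2+1}=1$, and the expansion $G(z+dn,0)=\kappa(z)d+O(d^2)$. They give
$$\Psi_m=c_m+q(b)+\frac sN\sum_{i=1}^k\log\kappa(z_i)-\mathcal I+o(1),\tag{9}$$
where $c_m$ is a constant and
$$q(b)=H(0,0)b_0^2+\frac1N\sum_i\big[(e^{b_i'}-1-b_i')+s(e^{b_i''}-1-b_i'')\big],$$
$$\mathcal I=\sum_{1\le i<j\le k}\Lambda_i\Lambda_jG(\xi_i,\xi_j).$$
The error in (9) and its $b$-gradient tend to zero uniformly as $m\to\infty$. The function $q\ge0$ has a nondegenerate minimum at $0$.

Let $A_R$ be the set of $z\in(\partial\Omega)^k$ with $|z_i-z_j|>R\rho$ for all $i\ne j$. For large $R$ and $z\in\bar A_{R/2}$, (G2) and the gradient estimate give
$$\mathcal I\asymp\sum_{i<j}\Big(\frac{\rho}{|z_i-z_j|}\Big)^N,\qquad |\nabla_b\mathcal I|\le CR^{-N}.$$
The constants do not depend on $R$ or $m$. In particular, $\mathcal I\ge4c_1R^{-N}$ on $\bar A_{R/2}\setminus A_R$, for some $c_1>0$.

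Put $r=R^{-2N/3}$, so that $r^2\ll R^{-N}\ll r$. Fix $R$ so large that
$$q\le c_1R^{-N}\ \text{ for }|b|\le r,\qquad \frac b{|b|}\cdot\nabla q>2CR^{-N}\ \text{ for }|b|=r .$$
Next choose distinct points $z_1^*,\dots,z_k^*$, independent of $m$, at which $\frac sN\sum\log\kappa(z_i)$ is within $c_1R^{-N}$ of its maximum over $(\partial\Omega)^k$. At $z^*$ we have $\mathcal I\to0$ as $m\to\infty$.

By (9) there is $m_0$ such that, for $m\ge m_0$, we have $z^*\in A_R$ and
$$b\cdot\nabla_b\Psi_m>0\qquad\text{for } |b|=r,\ z\in\bar A_{R/2},\tag{10}$$
$$\Psi_m(z,b)\le\min_{|\tilde b|\le r}\Psi_m(z^*,\tilde b)-c_1R^{-N}\qquad\text{for }|b|\le r,\ z\in\bar A_{R/2}\setminus A_R.\tag{11}$$

Now fix such an $m$ and let $\varepsilon\to0$. We apply Lemma 2 to $F_\varepsilon$, with $Y=\mathcal N$, $\Pi$ the identity and $\gamma$ the inclusion.

*Case $\alpha<1$.* Take $\mathcal N=A_{R/2}$, $A=A_R$ and $a^*=z^*$. Let $B$ be the product of $\{|b|\le r\}$, small intervals about $\tau_j=m-j$, and small balls about $\eta_j=0$. Choose these so small that the $\tau$- and $\eta$-terms in Proposition 1(ii) oscillate by less than $c_1R^{-N}/2$ in total.

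Then (10) and Proposition 1 give (a), and (11) gives (c) for a suitable $c$. By (11), the set $\{F_\varepsilon\ge c\}$ is a compact subset of $A\times B$. So (b) holds for any complete metric.

*Case $\alpha\ge1$.* We move the variables $\eta'=(\eta_1,\dots,\eta_{m-1})$ from $B$ to $\mathcal N$. The function $g(\eta')=\sum_{j<m}g_j(\eta_j)$ tends to $-\infty$ at infinity, so it has a maximum point $\eta^*$. Choose $R'$ such that
$$g(\eta')<g(\eta^*)-\operatorname{osc}\Psi_m-c_1R^{-N}\qquad\text{for }|\eta'|\ge R',$$
where the oscillation is taken over $\bar A_{R/2}\times\{|b|\le r\}$. Take
$$\mathcal N=A_{R/2}\times\{|\eta'|<R'+1\},\qquad A=A_R\times\{|\eta'|<R'\},\qquad a^*=(z^*,\eta^*).$$
Conditions (a)–(c) follow as before. For the variable $\eta_m$, condition (a) is Proposition 1(iii).

In both cases $F_\varepsilon$ has a critical point in a compact set independent of $\varepsilon$. Proposition 1(i) proves Theorem A. ∎

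## 5. Balanced configurations

Call $w$ *balanced* at a pole $x_j$ if $w_j(x_j)=0$ and $\nabla w_j(x_j)=0$. Balanced configurations are the obstruction to compactness for $\Psi_1$.

**Condition (N).** There is no function $w=\sum_{j=1}^na_jG(\cdot,x_j)$, with $n\ge1$, $a_j\neq0$ and distinct $x_j\in\Omega$, such that $w_j(x_j)=0$ for all $j$ and $\nabla w_j(x_j)=0$ whenever $x_j\ne0$.

**Lemma 3.** *Condition (N) holds if $\Omega$ is star-shaped about $0$. For every $\Omega$, it holds in $\Omega_t$ for almost every small $t$. In a half-space, no nonzero finite combination of Green functions is balanced at all its poles.*

**Proof.** In this proof $\mathbf n$ is the outer normal. By unique continuation, $\partial_{\mathbf n}w$ cannot vanish on an open part of the boundary.

The field $(x\cdot\nabla w+\frac s2w)\nabla w-\frac12|\nabla w|^2x$ is divergence free away from the poles. Hence
$$\frac12\int_{\partial\Omega}(x\cdot\mathbf n)(\partial_{\mathbf n}w)^2=-\omega\sum_ja_j\Big(x_j\cdot\nabla w_j(x_j)+\frac s2w_j(x_j)\Big).$$
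If $\Omega$ is star-shaped, the left side is positive, so (N) holds.

In a half-space use the field $(\partial_{\mathbf n}w)\nabla w-\frac12|\nabla w|^2\mathbf n$, with $\mathbf n$ constant. If all poles were balanced, it would give $\int(\partial_{\mathbf n}w)^2=0$ over the boundary, which is impossible.

For the parallel domains, consider the smooth function
$$\mathcal Q(t,a,x)=\sum_{i,j}a_ia_jH_{\Omega_t}(x_i,x_j)-\sum_{i\ne j}a_ia_j|x_i-x_j|^{-s}.$$
We take it either with all points free or with $x_1=0$ fixed. Hadamard's formula gives
$$\partial_t\mathcal Q=-\omega^{-1}\int_{\partial\Omega_t}(\partial_{\mathbf n}w)^2<0.$$
Thus $\{\mathcal Q=0\}$ is a smooth hypersurface. By (2), a configuration violating (N) lies on one of these hypersurfaces and is a critical point of the projection to $t$. Sard's theorem, applied for each $n$, completes the proof. ∎

In the whole space, excluding balanced configurations is a version of a problem of Bahri and Xu [2, 10]. We need only the case of at most two positive poles. Consider
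$$w=a_\infty+\sum_ja_j|x-x_j|^{-s},\qquad a_j\ne0 .$$
If $a_\infty\ne0$, we count $\infty$ as a pole with the sign of $a_\infty$.

**Lemma 4.** *For each $q$ there is $N(q)$, with $N(q)=4$ for $q\le5$, such that the following holds for $N\ge N(q)$. Suppose $w$ has at least two poles, of which at most two are positive and at most $q$ are negative. Then $w$ is not balanced at all its finite poles.*

**Proof.** Suppose it is, and put $d_{ij}=|x_i-x_j|$. Then
$$\sum_{j\ne i}a_jd_{ij}^{-s}=-a_\infty,\qquad \sum_{j\ne i}a_jd_{ij}^{-s-2}(x_i-x_j)=0 .$$

*Normal form.* Take the scalar product of the second equation with $a_iX(x_i)$ and sum over $i$. First use $X(x)=x$. Then use $X(x)=2(e\cdot x)x-|x|^2e$, which satisfies
$$(x-y)\cdot(X(x)-X(y))=|x-y|^2\,e\cdot(x+y).$$
We obtain $a_\infty\sum a_i=0$ and $a_\infty\sum a_ix_i=0$.

So if $a_\infty\ne0$, then $w=a_\infty+O(|x|^{-N})$. This is the Kelvin transform of the balancing condition. Hence Kelvin transforms preserve our hypotheses.

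The poles cannot all be negative, by the first equation. Send a positive pole to $\infty$. Since then $\sum a_i=0$, there is a second positive pole. After a translation, a dilation and multiplication by a positive constant,
$$w=1+|x|^{-s}-\sum_{j=1}^nb_j|x-x_j|^{-s},$$
where $n\le q$, $b_j>0$, $\sum b_j=1$ and $\sum b_jx_j=0$.

With $r_i=|x_i|$, the equations at $x_i$ are
$$\sum_{j\ne i}b_jd_{ij}^{-s}=1+r_i^{-s},\qquad \sum_{j\ne i}b_jd_{ij}^{-s-2}(x_i-x_j)=r_i^{-s-2}x_i .$$
Take the scalar product of the second with $2x_i$ and subtract the first:
$$\sum_{j\ne i}b_jd_{ij}^{-s-2}(r_i^2-r_j^2)=r_i^{-s}-1 .$$
So the largest $r_i$ is at most $1$ and the smallest is at least $1$. Therefore
$$|x_i|=1,\qquad \sum_{j\ne i}b_jd_{ij}^{-s}=2,\qquad \sum_{j\ne i}b_jd_{ij}^{-s-2}(x_i-x_j)=x_i.\tag{12}$$

*The case $n\le5$.* Join $i$ and $j$ by an edge if $d_{ij}<1$, that is, if their angle is less than $\pi/3$. In the middle equation of (12), the non-neighbours of $i$ contribute less than $1$. So its neighbours contribute more than $1$.

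In the last equation, the tangential part of the $j$-th term has length $b_jd_{ij}^{-s}\psi(d_{ij})$, where $\psi(d)=d^{-1}\sqrt{1-d^2/4}$ is decreasing. The tangential parts sum to zero, which is impossible if $i$ has only one neighbour. Thus every vertex has degree at least $2$.

Such a graph on at most five vertices has a dominating edge or a spanning 5-cycle. Here an edge is dominating if every other vertex is adjacent to one of its ends. Indeed, suppose the edge $12$ does not dominate the vertex $3$. Then $3$ is adjacent to $4$ and $5$, and each of $1,2$ is adjacent to one of $4,5$. Different choices give a 5-cycle. If both are adjacent to $4$, say, then $34$ is dominating.

If there is a dominating edge, all points lie at angle less than $\pi/2$ from its midpoint. A 5-cycle gives a closed spherical curve of length less than $2\pi$, and such a curve lies in an open hemisphere. Both cases contradict $\sum b_jx_j=0$.

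*General $n$.* The $x_j$ span a space of dimension at most $n$, so we may take them in $\mathbb R^n$. Regard $s>0$ as a real variable. The set of solutions $(s,b,x)$ of (12), with $b_j>0$ and $\sum b_j=1$, is definable in the real exponential field. This structure is o-minimal [18].

The projection of this set to the $s$-axis is therefore finite or contains an interval. In the second case, definable choice and $C^1$ cell decomposition [11] give a $C^1$ curve of solutions $s\mapsto(b(s),x(s))$.

Differentiate $\sum_{i\ne j}b_ib_jd_{ij}^{-s}=2$ along this curve. By (12), the terms containing $\dot b$ and $\dot x$ add up to $4\sum\dot b_i-2s\sum b_i\,x_i\cdot\dot x_i=0$. Using $t\log t\ge t-1$, we get
$$0=\sum_{i\ne j}b_ib_jd_{ij}^{-s}\log(d_{ij}^{-s})\ge2-\sum_{i\ne j}b_ib_j>1 ,$$
a contradiction. So only finitely many $s$ occur for each $n\le q$. ∎

Some restriction on $(q,N)$ is needed in Lemma 4. For $N=6$, the regular 11-gon with $b_j=1/11$ solves (12), because $\sum_{j=1}^{10}(2\sin\frac{\pi j}{11})^{-4}=22$.

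## 6. Compactness of the reduced energy

From now on $m=1$, $\Psi=\Psi_1$, $\sigma_0=\sigma_1=1$ and $\sigma_2=\dots=\sigma_k=-1$. We assume (N) and
$$N\ge N_k:=\max\{N(k-1),\lceil(k-1)/2\rceil,4\}.$$

Put $d_i=d(\xi_i)$ and $d_{ij}=|\xi_i-\xi_j|$. Give $\mathcal M$ the metric
$$\|(\dot\Lambda,\dot\xi)\|^2=\sum_i\frac{\dot\Lambda_i^2}{\Lambda_i^2}+\sum_i\frac{|\dot\xi_i|^2}{d_i^2}+\sum_{i<j}\frac{|\dot\xi_i-\dot\xi_j|^2}{d_{ij}^2}.$$
It is complete, because $\log\Lambda_i$, $\log d_i$ and $\log d_{ij}$ are Lipschitz for it.

**Proposition 5.** *Every sequence in $\mathcal M$ with $\|d\Psi\|\to0$ has a convergent subsequence.*

**Proof.** Passing to subsequences, we assume that all points converge in $\bar\Omega$ and that all ratios used below converge in $[0,\infty]$. Put
$$E_{ii}=H(\xi_i,\xi_i)\Lambda_i^2,\qquad E_{ij}=G(\xi_i,\xi_j)\Lambda_i\Lambda_j\ \ (i\neq j),\qquad L=\max\{1,\max_{i,j} E_{ij}\}.$$
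Define lengths $\ell_i$ by $\Lambda_i=\sqrt L\,\ell_i^{s/2}$. By (G1) and (G2), for $i\ne j$,
$$\ell_i\le Cd_i,\qquad \ell_i\ell_j\le Cd_{ij}^2,\qquad E_{ij}\le L\,(\ell_i\ell_j/d_{ij}^2)^{s/2}.\tag{13}$$

For every variation $v$, even one that moves $\xi_0$,
$$|dE_{ij}(v)|\le CE_{ij}\|v\|.\tag{14}$$
If $i=j$ or $d_{ij}\ge\frac12\min(d_i,d_j)$, this is the gradient estimate. Otherwise $d_{ij}^{-s}$ and $H(\xi_i,\xi_j)$ are both at most $CG(\xi_i,\xi_j)$, and we differentiate them separately.

It follows that
$$d\Psi(v)=o(L)\quad\text{whenever }\|v\|=O(1)\text{ and }\dot\xi_0\to0.\tag{15}$$
Indeed, let $v'$ translate by $\dot\xi_0$ all the points that converge to $0$. Then $\|v'\|\to0$, so $d\Psi(v')=o(L)$ by (14). The difference $v-v'$ is bounded and tangent to $\mathcal M$.

*Step 1: $L$ is bounded.* Suppose $L\to\infty$. Call $i$ *active* if $E_{ij}/L\not\to0$ for some $j$, possibly $j=i$. Terms with an inactive index are $o(L)$, and so are their derivatives along bounded variations.

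Choose an active $i$ for which $\ell=\ell_i$ is smallest. Let $\mathcal C$ be the set of active $j$ with $d_{ij}=O(\ell)$, including $i$. By (13), the members of $\mathcal C$ have $\ell_j\asymp\ell$, $d_j\ge c\ell$, and mutual distances comparable to $\ell$.

Rescale by $\ell$ about $\xi_i$. The domain converges to a copy of $\Omega$, a half-space or $\mathbb R^N$. The points of $\mathcal C$ converge to distinct interior poles with charges $a_j=\sigma_j\lim(\ell_j/\ell)^{s/2}\ne0$.

An active index $l\notin\mathcal C$ has interaction $o(L)$ with $\mathcal C$ unless $\ell\ell_l\asymp d_{il}^2$. In that case $\ell_l\gg d_{il}\gg\ell$, so $d_i\gg d_{il}$ and the limit domain is $\mathbb R^N$. The rescaled potential of $l$ then tends to a constant $a_\infty$ of sign $\sigma_l$. There is at most one such $l$, since two of them would give
$$\ell_l\ell_{l'}\asymp d_{il}^2d_{il'}^2/\ell^2\gg d_{ll'}^2,$$
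contrary to (13).

For $j\in\mathcal C$, apply (15) to two variations. The first is $\Lambda_j\partial_{\Lambda_j}$. The second translates by $\ell e$ all points at distance $o(\ell)$ from $\xi_j$. Both are bounded. The second is admissible in (15) unless $\ell\not\to0$ and $\xi_j\to0$. By (2), the regular part of the limit potential vanishes at every finite pole. Its gradient vanishes too, with that one possible exception.

If the limit domain is a copy of $\Omega$, this contradicts (N). If it is a half-space, this contradicts Lemma 3. If it is $\mathbb R^N$, then $E_{ii}=o(L)$. Since $i$ is active, there are at least two poles, counting $\infty$. This contradicts Lemma 4.

So $L$ is bounded, and $\Lambda_i\asymp\ell_i^{s/2}$.

*Step 2: $\ell_j\le Cd_{ij}$ for all $i\ne j$.* Suppose that $r=d_{ij}=o(\ell_j)$. Let $\mathcal C=\{l:d_{il}=o(r)\}$, which contains $i$ but not $j$. For $l\in\mathcal C$, (13) gives $\ell_l\le Cr^2/\ell_j=o(r)$ and $d_l\asymp d_j\gg r$.

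If $n\notin\mathcal C\cup\{j\}$, then $d_{ln}\ge cr$, hence $d_{jn}\le Cd_{ln}$. Therefore
$$\frac{\ell_l\ell_n}{d_{ln}^2}\le C\,\frac{\ell_l}{\ell_j}\cdot\frac{\ell_j\ell_n}{d_{jn}^2}\to0 .$$
By (G1), the terms $\Lambda_l\Lambda_nH(\xi_l,\xi_n)$ with $n\in\mathcal C\cup\{j\}$ also tend to zero. The derivatives of all these terms along bounded variations tend to zero as well.

The terms of $\Psi$ involving $\mathcal C$ that remain are the logarithms, the terms $\pm\Lambda_l\Lambda_nd_{ln}^{-s}$ inside $\mathcal C$, and
$$\Sigma=-\sum_{l\in\mathcal C}\sigma_l\sigma_j\Lambda_l\Lambda_jd_{lj}^{-s}.$$
The summands of $\Sigma$ are bounded.

Apply (15) to two bounded variations supported on $\mathcal C$. Both leave the terms $\Lambda_l\Lambda_nd_{ln}^{-s}$ inside $\mathcal C$ unchanged.

* The dilation $\dot\xi_l=\xi_l-\xi_i$, $\dot\Lambda_l=\frac s2\Lambda_l$ gives $\frac s2(\Sigma-|\mathcal C|)\to0$.
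* The translation $\dot\xi_l=\xi_i-\xi_j$ gives $-s\Sigma\to0$.

These two limits contradict each other.

*Step 3: the $\ell_i$ are bounded below.* Suppose $\ell=\ell_i=\min_j\ell_j\to0$, and let $\mathcal C=\{j:d_{ij}=O(\ell)\}$. As in Step 1, this group converges after rescaling to distinct interior points of $\mathbb R^N$ or a half-space, with finite nonzero charges. For $j\in\mathcal C$ and $n\notin\mathcal C$, Step 2 gives $E_{jn}\le C(\ell/d_{jn})^{s/2}\to0$.

Let $z=\xi_i$ if the limit domain is $\mathbb R^N$. Otherwise let $z$ be the boundary point nearest to $\xi_i$. The variation $\dot\xi_j=\xi_j-z$, $\dot\Lambda_j=\frac s2\Lambda_j$ for $j\in\mathcal C$ is bounded and admissible in (15). The limiting Green function and its regular part are homogeneous of degree $-s$ about the limit of $z$. Hence $dQ(v)\to0$ and $d\Psi(v)\to-\frac s2|\mathcal C|$. This contradicts (15).

By Step 3 and (13), all $\Lambda_i$, $d_i$ and $d_{ij}$ are bounded above and away from zero. ∎

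## 7. Proof of Theorem B

Let $q=k-1\ge2$ and $\mathcal J=\{2,\dots,k\}$. Put $e_{ij}=\Lambda_i\Lambda_jd_{ij}^{-s}$, and split $Q=Q_0+Q_H$ with
$$Q_0=-\sum_{i<j}\sigma_i\sigma_je_{ij},\qquad Q_H=\frac12\sum_{i,j}\sigma_i\sigma_j\Lambda_i\Lambda_jH(\xi_i,\xi_j).$$

If $\varpi_x$ denotes harmonic measure, then $H(x,y)=\iint|z-z'|^{-s}\,d\varpi_x(z)\,d\varpi_y(z')$. So $2Q_H$ is the Newtonian energy of the signed measure $\sum\sigma_i\Lambda_i\varpi_{\xi_i}$. Apply the Cauchy–Schwarz inequality for this energy, pairing with the uniform measure on a sphere that encloses $\Omega$. It gives
$$Q_H\ge c\Big(\sum_i\sigma_i\Lambda_i\Big)^2.\tag{16}$$

For $i\ge1$ introduce the inverted variables $\xi_i^*=\xi_i/|\xi_i|^2$ and $\Lambda_i^*=\Lambda_i|\xi_i|^{-s}$. For $i,j\ge1$ we have $e_{ij}=\Lambda_i^*\Lambda_j^*|\xi_i^*-\xi_j^*|^{-s}$, and
$$Q_0=\Lambda_0\Big(\sum_{j\in\mathcal J}\Lambda_j^*-\Lambda_1^*\Big)+\sum_{j\in\mathcal J}e_{1j}-\sum_{2\le i<j}e_{ij}.\tag{17}$$

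Define $\Pi:\mathcal M\to Y=(S^{N-1})^{q}\times(0,\infty)$ by
$$\Pi(\Lambda,\xi)=\Bigg(\Big(\frac{\xi_j^*-\xi_1^*}{|\xi_j^*-\xi_1^*|}\Big)_{j\in\mathcal J},\ \frac{q\Lambda_1^*}{\sum_{j\in\mathcal J}\Lambda_j^*}\Bigg).$$
Since $q\le2N$, there are unit vectors $\theta_j^*$, $j\in\mathcal J$, with pairwise nonpositive scalar products. Put $a^*=(\theta^*,q)$.

*Step 1: $\Psi$ is bounded below on $\Pi^{-1}(a^*)$.* On this set the first term of (17) vanishes. Put $r_j=|\xi_j^*-\xi_1^*|$. Then $|\xi_i^*-\xi_j^*|\ge\max(r_i,r_j)$ for distinct $i,j\in\mathcal J$, so
$$\sum_{j\in\mathcal J}e_{1j}=\sum_{i,j\in\mathcal J}\Lambda_i^*\Lambda_j^*r_j^{-s}\ge2\sum_{2\le i<j}e_{ij}.$$
Hence $Q_0\ge\frac13\sum_{1\le i<j}e_{ij}>0$. Together with (16), this gives
$$\Lambda_i\Lambda_j\le CQ\quad(1\le i<j\le k),\qquad \Big|\sum_i\sigma_i\Lambda_i\Big|\le C\sqrt Q .$$

Let $M=\max\{\sqrt Q,\Lambda_1,\dots,\Lambda_k\}$. Then $\Lambda_0\le CM$, and all but the largest of $\Lambda_1,\dots,\Lambda_k$ are at most $CQ/M$. Since $k\ge3$,
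$$\prod_{i=0}^k\Lambda_i\le CQ^{k-1}M^{3-k}\le CQ^{(k+1)/2}.$$
Therefore $\Psi\ge Q-\frac{k+1}2\log Q-C\ge c_*$ on $\Pi^{-1}(a^*)$, for some $c_*\in\mathbb R$.

*Step 2: the linking set.* For small $\beta>0$ let
$$A=\{(\theta,t)\in Y:\ |\theta_i-\theta_j|>\beta\text{ for }i\ne j,\ \ \beta<t<2q\}.$$
Fix a unit vector $e$. For large $\lambda$ and $T$, define $\gamma(\theta,t)\in\mathcal M$ by
$$\xi_1^*=2\lambda e,\qquad \xi_j^*=\lambda(2e+\theta_j),$$
$$\Lambda_0=2Tt\lambda^{-s/2},\qquad \Lambda_1^*=Tt\lambda^{s/2},\qquad \Lambda_j^*=T\lambda^{s/2}\qquad(j\in\mathcal J).$$
Then $\Pi\gamma=\mathrm{id}$, $|\xi_i|\le1/\lambda$ and $\Lambda_i=O(T\lambda^{-s/2})$. By (17),
$$Q\circ\gamma=T^2\Big(3qt-2t^2-\sum_{i<j}|\theta_i-\theta_j|^{-s}+O(\lambda^{-s})\Big).$$

Choose $\beta$ small and then $\lambda$ large. The bracket is then negative on each part of $\partial A$:

* If $t=2q$, then $3qt-2t^2=-2q^2$.
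* If $t=\beta$, the sum is at least $2^{-s}$, which exceeds $3q\beta$.
* If some $|\theta_i-\theta_j|=\beta$, the sum is at least $\beta^{-s}$, which dominates.

Finally choose $T$ so large that $\Psi\circ\gamma<c_*-3$ on $\partial A$.

*Step 3: conclusion.* By Proposition 5, $\|d\Psi\|\ge c_0>0$ outside a compact set $\mathcal M_0$. Choose $\chi\in C_c^\infty(\mathcal M;[0,1])$ equal to $1$ near $\mathcal M_0$. On $\mathcal M\times\{|\eta_1|\le r\}$ set
$$f=\chi F_\varepsilon+(1-\chi)(\Psi+|\eta_1|^2).$$

Take $r\le r_0$ small and then $\varepsilon$ small. Since $g_1(0)=0$, Proposition 1(ii) gives $|f-\Psi|<1$ and $\|d_{(\Lambda,\xi)}f-d\Psi\|<c_0/2$. By Proposition 1(iii), the radial derivative of $f$ is positive on $|\eta_1|=r$.

Lemma 2 now applies with $c=c_*-1$. The critical point it provides lies over $\mathcal M_0$, so it is a critical point of $F_\varepsilon$. Proposition 1(iii) forces $\eta_1\to0$ as $\varepsilon\to0$. The central bubble can therefore be recentred at $0$ with an error $o(1)$ in $H^1$. Proposition 1(i) gives the required solution.

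For $\mu=0$, let $\xi_0$ be a free variable and treat all $k+1$ bubbles as single clusters. The proof of Proposition 1 then gives $F_\varepsilon\to\Psi$ in $C^1_{\rm loc}$, which is the classical reduction of [8]. Proposition 5 holds with the same proof, and (15) is now immediate. In this section, replace $\xi_i$ by $\xi_i-\xi_0$ in the inverted variables, put $\xi_0=0$ in the definition of $\gamma$, and omit $\eta_1$. The rest of the argument is unchanged. ∎

## References

1. A. Bahri, Y.Y. Li, O. Rey, *On a variational problem with lack of compactness: the topological effect of the critical points at infinity*, Calc. Var. PDE 3 (1995).
2. A. Bahri, Y. Xu, *Recent Progress in Conformal Geometry*, Imperial College Press, 2007.
3. T. Bartsch, T. D'Aprile, A. Pistoia, *Multi-bubble nodal solutions for slightly subcritical elliptic problems in domains with symmetries*, Ann. Inst. H. Poincaré C 30 (2013), 1027–1047.
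4. T. Bartsch, T. D'Aprile, A. Pistoia, *On the profile of sign changing solutions of an almost critical problem in the ball*, arXiv:1208.5903.
5. T. Bartsch, Q. Guo, *Nodal blow-up solutions to slightly subcritical elliptic problems with Hardy-critical term*, Adv. Nonlinear Stud. 17 (2017), 55–85.
6. T. Bartsch, Q. Guo, *Multi-bubble nodal solutions to slightly subcritical elliptic problems with Hardy terms in symmetric domains*, arXiv:2301.04911.
7. T. Bartsch, Q. Guo, *Nodal bubble tower solutions to slightly subcritical elliptic problems with Hardy terms*, arXiv:2301.04928.
8. T. Bartsch, A.M. Micheletti, A. Pistoia, *On the existence and the profile of nodal solutions of elliptic equations involving critical growth*, Calc. Var. PDE 26 (2006).
9. G. Bianchi, H. Egnell, *A note on the Sobolev inequality*, J. Funct. Anal. 100 (1991).
10. H. Chen, J. Ge, K. Jia, Z. Lu, *On a conjecture of Bahri–Xu*, arXiv:2101.10023.
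11. L. van den Dries, *Tame Topology and O-minimal Structures*, Cambridge University Press, 1998.
12. Y. Ge, R. Jing, F. Pacard, *Bubble towers for supercritical semilinear elliptic equations*, J. Funct. Anal. 221 (2005).
13. X. Kang, J. Wei, *On interacting bumps of semi-classical states of nonlinear Schrödinger equations*, Adv. Differential Equations 5 (2000).
14. M. Musso, A. Pistoia, *Tower of bubbles for almost critical problems in general domains*, J. Math. Pures Appl. 93 (2010).
15. A. Pistoia, G.M. Rago, G. Vaira, *Sign-changing multi-bubble solutions for the Brezis–Nirenberg problem in four dimensions*, arXiv:2608.21239.
16. A. Pistoia, T. Weth, *Sign changing bubble tower solutions in a slightly subcritical semilinear Dirichlet problem*, Ann. Inst. H. Poincaré C 24 (2007), 325–340.
17. G.M. Rago, G. Vaira, Y. Wu, *A sharp dimensional threshold for polygonal bubbling in an almost critical problem*, arXiv:2611.27859.
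18. A.J. Wilkie, *Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function*, J. Amer. Math. Soc. 9 (1996).
19. Z. Zhao, *Green function for Schrödinger operator and conditioned Feynman–Kac gauge*, J. Math. Anal. Appl. 116 (1986).
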